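\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Le}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}

\newcommand{\bbR}{\mathbb R}
\newcommand{\bbN}{\mathbb N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\dd}{\mathrm d}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\Hess}{\operatorname{Hess}}

\begin{document}

\title[Poincar\'e inequality in conservative systems]
{A short proof of the uniform Poincar\'e inequality for unbounded
conservative spin systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Caputo's uniform Poincar\'e inequality for
independent real spins conditioned on their sum, the potential being the sum
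of a uniformly convex function of polynomial growth and a bounded
perturbation of arbitrary size. The proof consists of Bochner's formula and
two one--dimensional estimates. It uses no local limit theorem, no
coarse--graining and no induction on the number of spins. The diffusive bound
on the spectral gap of Ginzburg-Landau processes follows.
\end{abstract}

\maketitle

\section{Introduction and main result}

Let $V:\bbR\to\bbR$ be a single--site potential. Given $N\in\bbN$ and
$\rho\in\bbR$, the canonical Gibbs measure of $N$ spins at density $\rho$ is
the probability measure
\begin{equation}\label{nu}
\nu_{N,\rho}(\dd\eta)=\frac{e^{-H(\eta)}}{Z_{N,\rho}}\,\dd\eta\,,
\qquad H(\eta)=\sum_{i=1}^N V(\eta_i)\,,
\end{equation}
where $\dd\eta$ is Lebesgue measure on the hyperplane
$X_{N,\rho}=\{\eta\in\bbR^N:\ \sum_i\eta_i=\rho N\}$. It is the law of $N$
independent spins with density proportional to $e^{-V}$, conditioned on
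their sum.

Expectation and variance under a probability measure $\nu$ are denoted by
$\nu[F]$ and $\var_\nu(F)$. The Poincar\'e constant $\gamma(N,\rho)$ is the
least $\gamma\ge0$ such that
$$
\var_{\nu_{N,\rho}}(F)\le\gamma\,\cE_{N,\rho}(F)\,,\qquad
\cE_{N,\rho}(F)=\sum_{i=1}^N\nu_{N,\rho}\big[(\partial_iF)^2\big]\,,
$$
for all smooth $F:\bbR^N\to\bbR$. We are concerned with bounds on
$\gamma(N,\rho)$ that depend on neither $N$ nor $\rho$.

The potentials are those of Caputo \cite{Ca}. The class $\Phi$ consists of
the functions $\varphi\in\cC^2(\bbR)$ with the following two properties.
\begin{itemize}
\item \emph{Uniform convexity:} $\varphi''\ge\delta$ for some $\delta>0$.
\item \emph{Polynomial growth:} for some $\beta_-,\beta_+\in[0,\infty)$ and
$C\in[1,\infty)$,
\begin{equation}\label{growth}
\frac1C\le\liminf_{x\to\infty}\frac{\varphi''(\pm x)}{x^{\beta_\pm}}
\le\limsup_{x\to\infty}\frac{\varphi''(\pm x)}{x^{\beta_\pm}}\le C\,.
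\end{equation}
\end{itemize}
The class $\Psi$ consists of the functions $\psi\in\cC^2(\bbR)$ such that
$\psi$, $\psi'$ and $\psi''$ are bounded. Our purpose is to give a new proof
of the main theorem of \cite{Ca}.

\begin{Th}\label{main}
If $V=\varphi+\psi$ with $\varphi\in\Phi$ and $\psi\in\Psi$, then
$$
\sup_{N\in\bbN}\,\sup_{\rho\in\bbR}\,\gamma(N,\rho)<\infty\,.
$$
\end{Th}

The proof runs as follows. Bochner's formula reduces the theorem to a lower
bound on $N$ Schr\"odinger operators, the $i$-th of which has potential
$V''(\eta_i)$. We estimate the $i$-th operator along lines on which $\eta_i$
moves by $t$ and every other spin moves by $-t/(N-1)$. On such a line the
other spins contribute only $(N-1)^{-2}\sum_{j\ne i}V''(\eta_j)$ to the second
derivative of $H$. For large $N$ this is too little to spoil the convexity
of $\varphi$, so that a single copy of $\psi$ has to be treated as a
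perturbation (Lemma \ref{line}). When $V''$ is bounded this is the whole
argument. In general the contribution of the other spins must also be bounded
from above, which takes one more integration by parts (Lemma \ref{pair}).

\bigskip

The problem goes back to Varadhan \cite{V}, and is motivated by the
hydrodynamic limit of Ginzburg-Landau processes. The case $\psi=0$ is covered
by \cite{BE,BL}. Quadratic $\varphi$ was treated by Landim, Panizo and Yau
\cite{LPY} and by Chafa\"\i\ \cite{Ch} with the martingale method, and later
in \cite{GOVW} with a two--scale method. Caputo's proof of Theorem \ref{main}
combines the recursion of Carlen, Carvalho and Loss \cite{CCL} with an
Edgeworth expansion that is uniform in $\rho$. Menz and Otto \cite{MO} proved
a stronger theorem: the logarithmic Sobolev inequality holds uniformly, and
neither \eqref{growth} nor the bound on $\psi''$ is needed. They use iterated
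coarse--graining, an asymmetric Brascamp--Lieb inequality and a local Cram\'er
theorem. All these treatments of the non--convex case rest on uniform local
limit estimates. The transference method of Barthe and Milman \cite{BM} avoids
the local Cram\'er theorem, but requires the negative part of $V''$ to be
small.

The idea of inserting one--dimensional spectral gaps into Bochner's formula is
Helffer's \cite{He}; see also Ledoux \cite{Le} and Gentil and Roberto
\cite{GR}. The closest precedent for our proof is an application of this idea
to $\nu_{N,\rho}$, due to Gentil and reported in \cite[Introduction and
Section 1]{Ch}. There the last spin is eliminated and the lines have direction
$e_i-e_N$, where $e_1,\dots,e_N$ is the standard basis of $\bbR^N$. The
compensating spin then weighs as much as the moving one, and the argument
needs $\psi$ to be small and $\varphi''$ to vary by at most a factor of two.
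The effect of a large reservoir is also visible in the one spin lemma of
\cite{Ch}, where the convex part of the one--site marginal is controlled up to
$O(1/N)$ through local limit estimates. What we add to Helffer's method is the
choice of lines in Lemma \ref{line}, which makes the reservoir estimate
pointwise, and the comparison in Lemma \ref{pair}.

\bigskip

Three comments on the scope of the proof are in order.

\smallskip

1. The constants are explicit (Theorem \ref{explicit}). With
$\omega=\sup\psi-\inf\psi$ they give
$$
\limsup_{N\to\infty}\,\sup_{\rho\in\bbR}\,\gamma(N,\rho)\le e^{\omega}/\delta\,,
$$
which is the usual perturbative bound for a single spin.

\smallskip

2. Condition \eqref{growth} enters only through its consequence \eqref{slow}
below. Hence the proof also covers, for instance, $\varphi(x)=\cosh x$.

\smallskip

3. The method is specific to $L^2$. It does not give the logarithmic Sobolev
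inequality of \cite{MO}.

\bigskip

Section 2 contains two classical lemmas, with their proofs, and an elementary
consequence of \eqref{growth}. The main estimate is proved in section 3, and
Theorem \ref{main} is deduced from it in section 4. Section 5 records the
application to Ginzburg-Landau processes.

\section{Basic tools}

\subsection{Bochner's formula}
In this subsection $X$ is any finite--dimensional Euclidean affine space,
$H\in\cC^2(X)$, and $\nu$ is a probability measure on $X$ with density
proportional to $e^{-H}$. We write $\nabla$ for the gradient on $X$, $D_v$ for
the derivative along a constant vector $v$ tangent to $X$, and
$\cL=\Delta-\nabla H\cdot\nabla$. Integration by parts reads
\begin{equation}\label{ibp}
\nu[D_vg]=\nu[g\,D_vH]\,,\qquad g\in\cC^1_c(X)\,.
\end{equation}
For $u\in\cC_c^\infty(X)$ and $s\in\bbR$, expanding the square and applying
\eqref{ibp} to $g=u^2D_vH$ gives
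\begin{equation}\label{square}
\nu\big[(D_vu-s\,u\,D_vH)^2\big]
=\nu\big[(D_vu)^2+s\,u^2D_v^2H-s(1-s)\,u^2(D_vH)^2\big]\,.
\end{equation}
We shall use this familiar identity with $s=1$ and with $s=\frac12$.

The first lemma is the integrated Bakry--\'Emery criterion, see
\cite[Proposition 1.3]{Le}. The density argument in its proof is also
standard, see e.g.\ \cite{CFM}. Below, $\|\cdot\|$ is the Hilbert--Schmidt
norm.

\begin{Le}\label{bochner}
Let $\kappa>0$ and suppose that for all $f\in\cC_c^\infty(X)$
\begin{equation}\label{gamma2}
\nu\big[\|\Hess f\|^2+\Hess H(\nabla f,\nabla f)\big]
\ge\kappa\,\nu\big[|\nabla f|^2\big]\,.
\end{equation}
Then for all smooth $F$
\begin{equation}\label{poincare}
\kappa\,\var_\nu(F)\le\nu\big[|\nabla F|^2\big]\,.
\end{equation}
\end{Le}

\begin{proof}
Since $\nabla\cL f=\cL\nabla f-(\Hess H)\nabla f$, integration by parts shows
that the left side of \eqref{gamma2} equals $\nu[(\cL f)^2]$; this is
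Bochner's formula. We may assume that $F$ is bounded (otherwise consider
$k\tanh(F/k)$, $k\to\infty$, and use Fatou's lemma) and that $\nu[F]=0$. For
$f\in\cC_c^\infty(X)$,
$$
\nu[F\,\cL f]^2=\nu[\nabla F\cdot\nabla f]^2
\le\kappa^{-1}\,\nu\big[|\nabla F|^2\big]\,\nu\big[(\cL f)^2\big]\,.
$$
Letting $\cL f\to F$ in $L^2(\nu)$ yields \eqref{poincare}.

To see that this approximation is possible, we check that any $g\in L^2(\nu)$
orthogonal to $\cL\,\cC_c^\infty(X)$ is constant. The function
$h=ge^{-H}\in L^2_{\rm loc}$ solves $\Delta h=-\operatorname{div}(h\nabla H)$
in the sense of distributions, so $h$ and $g$ belong to $W^{1,2}_{\rm loc}$ by
the interior regularity of the Laplacian. Thus $\nu[\nabla g\cdot\nabla f]=0$
for all compactly supported $f\in W^{1,2}$. The choice $f=\chi^2g$, with
$\chi\in\cC_c^\infty(X)$, gives
$\nu[\chi^2|\nabla g|^2]\le4\,\nu[g^2|\nabla\chi|^2]$. Letting $\chi\uparrow1$
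with $|\nabla\chi|_\infty\to0$ we obtain $\nabla g=0$.
\end{proof}

The second lemma is the perturbation argument of Holley and Stroock \cite{HS},
together with the converse of Lemma \ref{bochner} in dimension one.

\begin{Le}\label{perturb}
Let $H=H_0+b$, where $\Hess H_0\ge a>0$ and $\sup b-\inf b\le\theta$. Then
\eqref{poincare} holds with $\kappa=ae^{-\theta}$. If $X=\bbR$, then also
\begin{equation}\label{onedim}
ae^{-\theta}\,\nu[u^2]\le\nu\big[(u')^2+H''u^2\big]\,,
\qquad u\in\cC_c^\infty(\bbR)\,.
\end{equation}
\end{Le}

\begin{proof}
By Lemma \ref{bochner}, the probability measure $\nu_0$ with density
proportional to $e^{-H_0}$ satisfies \eqref{poincare} with $\kappa=a$. We have
$r\,\nu_0\le\nu\le re^{\theta}\nu_0$ for some $r>0$. As
$\var_\nu(F)=\inf_c\nu[(F-c)^2]$, it follows that
$$
a\var_\nu(F)\le re^\theta a\var_{\nu_0}(F)
\le re^\theta\,\nu_0\big[|\nabla F|^2\big]
\le e^\theta\,\nu\big[|\nabla F|^2\big]\,.
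$$
Now let $X=\bbR$, and let $F$ be the primitive of $u$ with $\nu[F]=0$. By
\eqref{ibp} with $g=Fu$, Schwarz' inequality and the bound just proved,
$$
\nu[u^2]^2=\nu\big[F\,(u'-uH')\big]^2
\le a^{-1}e^{\theta}\,\nu[u^2]\;\nu\big[(u'-uH')^2\big]\,.
$$
By \eqref{square} with $s=1$, the last factor is the right side of
\eqref{onedim}.
\end{proof}

\subsection{The potential}
From now on $V=\varphi+\psi$ is as in Theorem \ref{main}, and
$$
\omega=\sup\psi-\inf\psi\,,\qquad K=\max\{|\psi'|_\infty,|\psi''|_\infty\}\,.
$$
Since $\varphi''$ is continuous and positive, \eqref{growth} shows that it is
bounded above and below by constant multiples of the function equal to
$(1+|x|)^{\beta_\pm}$ for $\pm x\ge0$. The logarithm of that function is
Lipschitz on $\bbR$. We can therefore fix $M\ge2$ such that
\begin{equation}\label{slow}
\varphi''(y)\le M\varphi''(x)\qquad\text{whenever }|x-y|\le1\,.
\end{equation}
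Set $B=M^2+(3M+1)K$.

\begin{Le}\label{pointwise}
For all $x,y\in\bbR$,
$$
V''(y)\le M\,V''(x)+B+\tfrac14\big(V'(y)-V'(x)\big)^2\,.
$$
\end{Le}

\begin{proof}
If $|x-y|>1$, the segment between $x$ and $y$ contains a unit interval with
endpoint $y$, on which $\varphi''\ge\varphi''(y)/M$. Hence
$|\varphi'(y)-\varphi'(x)|\ge\varphi''(y)/M$. Together with \eqref{slow} this
gives, for all $x,y$,
$$
\varphi''(y)\le M\varphi''(x)+M\,|\varphi'(y)-\varphi'(x)|\,.
$$
Replacing $\varphi$ by $V$ throughout costs at most $(3M+1)K$ on the right
side. Finally, $M|z|\le M^2+z^2/4$ for all real $z$.
\end{proof}

\section{The operators $\cA_i$}

Fix $N\ge2$ and $\rho\in\bbR$. We apply the notation of section 2.1 to
$X=X_{N,\rho}$, with the metric inherited from $\bbR^N$, and to
$\nu=\nu_{N,\rho}$ and $H$ given by \eqref{nu}. The tangent vectors are the
$v\in\bbR^N$ with $\sum_jv_j=0$, and for such $v$
\begin{equation}\label{derivH}
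D_vH=\sum_jv_j\,V'(\eta_j)\,,\qquad D_v^2H=\sum_jv_j^2\,V''(\eta_j)\,.
\end{equation}
For $i=1,\dots,N$ consider the operator $\cA_i=-\cL+V''(\eta_i)$, with
quadratic form
$$
\cQ_i(u)=\nu[u\,\cA_iu]=\nu\big[|\nabla u|^2+V''(\eta_i)\,u^2\big]\,,
\qquad u\in\cC_c^\infty(X)\,.
$$
Although $V''$ may be negative, $\cA_i$ is uniformly positive for large $N$.
Define
\begin{equation}\label{kappa}
\kappa_N=\frac{e^{-\omega}\big(\delta(N-1)-K\big)-2B}{N+2M}\,,
\end{equation}
and note that $\kappa_N$ does not depend on $\rho$ and tends to
$\delta e^{-\omega}$ as $N\to\infty$.

\begin{Th}\label{key}
If $\kappa_N>0$, then $\cQ_i(u)\ge\kappa_N\,\nu[u^2]$ for all $i$ and all
$u\in\cC_c^\infty(X)$.
\end{Th}

We fix $i$ and $u$ for the rest of the section, and abbreviate
$V''_j=V''(\eta_j)$. In the first lemma the $i$-th spin is moved against all
the others.

\begin{Le}\label{line}
If $a:=\delta-K/(N-1)>0$, then
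\begin{equation}\label{line1}
ae^{-\omega}\,\nu[u^2]\le\frac{N}{N-1}\,\nu\big[|\nabla u|^2\big]
+\nu\big[V''_i\,u^2\big]
+\frac1{(N-1)^2}\sum_{j\ne i}\nu\big[V''_j\,u^2\big]\,.
\end{equation}
\end{Le}

\begin{proof}
Let $w=e_i-\frac1{N-1}\sum_{j\ne i}e_j$. For $\eta\in X$ write
$H(\eta+tw)=H_0(t)+\psi(\eta_i+t)$, where
$$
H_0(t)=\varphi(\eta_i+t)+\sum_{j\ne i}V\Big(\eta_j-\frac t{N-1}\Big)\,.
$$
Since $\varphi''\ge\delta$ and $V''\ge-K$, we have $H_0''\ge a$. Thus
\eqref{onedim} applies to $t\mapsto u(\eta+tw)$ with $\theta=\omega$, and
gives
$$
ae^{-\omega}\int_\bbR u^2\,e^{-H}\,\dd t
\le\int_\bbR\big[(D_wu)^2+u^2D_w^2H\big]\,e^{-H}\,\dd t\,,
$$
all functions being evaluated at $\eta+tw$. Integrating over
$\{\eta\in X:\eta_i=0\}$, that is, over all lines parallel to $w$, we get
$$
ae^{-\omega}\,\nu[u^2]\le\nu\big[(D_wu)^2+u^2D_w^2H\big]\,.
$$
Now \eqref{line1} follows from \eqref{derivH} and $|w|^2=N/(N-1)$.
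\end{proof}

To control the last sum in \eqref{line1} we move the $i$-th spin against just
one other spin.

\begin{Le}\label{pair}
For every $j\ne i$,
\begin{equation}\label{pair1}
\nu\big[V''_j\,u^2\big]\le4\,\nu\big[|\nabla u|^2\big]
+(2M+1)\,\nu\big[V''_i\,u^2\big]+2B\,\nu[u^2]\,.
\end{equation}
\end{Le}

\begin{proof}
Let $v=e_j-e_i$, so that $|v|^2=2$, $D_vH=V'(\eta_j)-V'(\eta_i)$ and
$D_v^2H=V''_i+V''_j$. The left side of \eqref{square} is non--negative, and
taking $s=\frac12$ we find
$$
\tfrac14\,\nu\big[(D_vH)^2u^2\big]
\le2\,\nu\big[|\nabla u|^2\big]+\tfrac12\,\nu\big[(V''_i+V''_j)\,u^2\big]\,.
$$
Lemma \ref{pointwise} says that $V''_j\le MV''_i+B+\frac14(D_vH)^2$.
Therefore
$$
\nu\big[V''_j\,u^2\big]\le2\,\nu\big[|\nabla u|^2\big]
+\big(M+\tfrac12\big)\,\nu\big[V''_i\,u^2\big]+B\,\nu[u^2]
+\tfrac12\,\nu\big[V''_j\,u^2\big]\,.
$$
The last term is finite because $u$ has compact support. Moving it to the left
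side gives \eqref{pair1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
If $\kappa_N>0$ then $a>0$. Insert \eqref{pair1} into \eqref{line1} and
multiply by $N-1$:
$$
\Big(e^{-\omega}\big(\delta(N-1)-K\big)-2B\Big)\,\nu[u^2]
\le(N+4)\,\nu\big[|\nabla u|^2\big]+(N+2M)\,\nu\big[V''_i\,u^2\big]\,.
$$
As $M\ge2$, the right side is at most $(N+2M)\,\cQ_i(u)$.
\end{proof}

\section{Proof of Theorem \ref{main}}

We prove the following quantitative statement, in which $\nabla$ is the
gradient on $X_{N,\rho}$.

\begin{Th}\label{explicit}
For all $N\ge2$, $\rho\in\bbR$ and smooth $F$,
\begin{equation}\label{final}
\max\big\{\kappa_N\,,\,\delta e^{-N\omega}\big\}\,\var_{\nu_{N,\rho}}(F)
\le\nu_{N,\rho}\big[|\nabla F|^2\big]\,.
\end{equation}
\end{Th}

\begin{proof}
The inequality with constant $\delta e^{-N\omega}$ is Lemma \ref{perturb} with
$H_0=\sum_i\varphi(\eta_i)$ and $b=\sum_i\psi(\eta_i)$.

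Suppose that $\kappa_N>0$ and take $f\in\cC_c^\infty(X)$. Regard $\nabla f$ as
a vector in $\bbR^N$, and let $u_1,\dots,u_N\in\cC_c^\infty(X)$ be its
coordinates. Then $|\nabla f|^2=\sum_iu_i^2$, and \eqref{derivH} gives
$\Hess H(\nabla f,\nabla f)=\sum_iV''(\eta_i)\,u_i^2$. Moreover, with $v$
running over an orthonormal basis of the tangent space,
$$
\|\Hess f\|^2=\sum_v|D_v\nabla f|^2=\sum_v\sum_i(D_vu_i)^2
=\sum_i|\nabla u_i|^2\,.
$$
Theorem \ref{key} now gives
$$
\nu\big[\|\Hess f\|^2+\Hess H(\nabla f,\nabla f)\big]
=\sum_{i=1}^N\cQ_i(u_i)\ge\kappa_N\,\nu\big[|\nabla f|^2\big]\,,
$$
and Lemma \ref{bochner} completes the proof.
\end{proof}

Choose $N_0$ such that $\kappa_N\ge\frac12\delta e^{-\omega}$ for all $N>N_0$.
The constant on the left of \eqref{final} is then at least
\begin{equation}\label{kstar}
\kappa_*=\min\big\{\tfrac12\delta e^{-\omega},\ \delta e^{-N_0\omega}\big\}>0
\end{equation}
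for every $N\ge2$. If $F$ is defined on $\bbR^N$, then $\nabla F$ is the
orthogonal projection of $(\partial_1F,\dots,\partial_NF)$ onto the tangent
space, so that $\nu_{N,\rho}[|\nabla F|^2]\le\cE_{N,\rho}(F)$. Hence
$\gamma(N,\rho)\le1/\kappa_*$ for all $N\ge2$ and all $\rho$. For $N=1$ the
measure is a point mass and $\gamma(1,\rho)=0$. This proves Theorem
\ref{main}. \qed

\section{Ginzburg-Landau processes}

Label $N=L^d$ spins by the sites of the cube $\Lambda_L=\{1,\dots,L\}^d$,
where $d\ge1$ and $L\ge2$. The Ginzburg-Landau process is the conservative
diffusion with reversible measure $\nu_{N,\rho}$ and Dirichlet form
$$
\cD_{L,\rho}(F)=\sum_{x\sim y}\nu_{N,\rho}
\big[(\partial_xF-\partial_yF)^2\big]\,,
$$
where the sum is over unordered pairs of nearest neighbours in $\Lambda_L$.
Theorem \ref{explicit} gives back the diffusive bound on its spectral gap
obtained in \cite{Ca}.

\begin{Cor}
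Let $V=\varphi+\psi$ with $\varphi\in\Phi$ and $\psi\in\Psi$, and let
$\kappa_*$ be as in \eqref{kstar}. For all $d$, $L$, $\rho$ and all smooth
$F$,
$$
\var_{\nu_{N,\rho}}(F)\le\frac{L^2}{4\kappa_*}\,\cD_{L,\rho}(F)\,.
$$
\end{Cor}

\begin{proof}
The least non--zero eigenvalue of the graph Laplacian of $\Lambda_L$ is
$4\sin^2(\pi/2L)\ge4L^{-2}$. The vector $\nabla F$ is obtained from
$(\partial_xF)_{x\in\Lambda_L}$ by subtracting the average of its entries.
Therefore, pointwise,
$$
|\nabla F|^2\le\frac{L^2}4\sum_{x\sim y}(\partial_xF-\partial_yF)^2\,,
$$
and the claim follows from \eqref{final}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BE} D. Bakry, M. \'Emery, \emph{Diffusions hypercontractives},
S\'eminaire de Probabilit\'es XIX, Lecture Notes in Math. 1123, Springer
(1985), 177--206.

\bibitem{BM} F. Barthe, E. Milman, \emph{Transference principles for
log-Sobolev and spectral-gap with applications to conservative spin systems},
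Comm. Math. Phys. 323 (2013), 575--625.

\bibitem{BL} H. J. Brascamp, E. H. Lieb, \emph{On extensions of the
Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for
log concave functions, and with an application to the diffusion equation},
J. Funct. Anal. 22 (1976), 366--389.

\bibitem{Ca} P. Caputo, \emph{Uniform Poincar\'e inequalities for unbounded
conservative spin systems: the non-interacting case}, Stochastic Process.
Appl. 106 (2003), 223--244; arXiv:math/0202023.

\bibitem{CCL} E. A. Carlen, M. C. Carvalho, M. Loss, \emph{Determination of
the spectral gap for Kac's master equation and related stochastic evolution},
Acta Math. 191 (2003), 1--54.

\bibitem{Ch} D. Chafa\"\i, \emph{Glauber versus Kawasaki for spectral gap and
logarithmic Sobolev inequalities of some unbounded conservative spin systems},
Markov Process. Related Fields 9 (2003), 341--362; arXiv:math/0211108.

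\bibitem{CFM} D. Cordero-Erausquin, M. Fradelizi, B. Maurey, \emph{The (B)
conjecture for the Gaussian measure of dilates of symmetric convex sets and
related problems}, J. Funct. Anal. 214 (2004), 410--427.

\bibitem{GR} I. Gentil, C. Roberto, \emph{Spectral gaps for spin systems: some
non-convex phase examples}, J. Funct. Anal. 180 (2001), 66--84.

\bibitem{GOVW} N. Grunewald, F. Otto, C. Villani, M. G. Westdickenberg,
\emph{A two-scale approach to logarithmic Sobolev inequalities and the
hydrodynamic limit}, Ann. Inst. H. Poincar\'e Probab. Statist. 45 (2009),
302--351.

\bibitem{He} B. Helffer, \emph{Remarks on decay of correlations and Witten
Laplacians}, I: J. Funct. Anal. 155 (1998), 571--586; II: Rev. Math. Phys. 11
(1999), 321--336.

\bibitem{HS} R. Holley, D. Stroock, \emph{Logarithmic Sobolev inequalities and
stochastic Ising models}, J. Statist. Phys. 46 (1987), 1159--1194.

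\bibitem{LPY} C. Landim, G. Panizo, H. T. Yau, \emph{Spectral gap and
logarithmic Sobolev inequality for unbounded conservative spin systems}, Ann.
Inst. H. Poincar\'e Probab. Statist. 38 (2002), 739--777.

\bibitem{Le} M. Ledoux, \emph{Logarithmic Sobolev inequalities for unbounded
spin systems revisited}, S\'eminaire de Probabilit\'es XXXV, Lecture Notes in
Math. 1755, Springer (2001), 167--194.

\bibitem{MO} G. Menz, F. Otto, \emph{Uniform logarithmic Sobolev inequalities
for conservative spin systems with super-quadratic single-site potential},
Ann. Probab. 41 (2013), 2182--2224.

\bibitem{V} S. R. S. Varadhan, \emph{Nonlinear diffusion limit for a system
with nearest neighbor interactions II}, in: Asymptotic problems in probability
theory: stochastic models and diffusions on fractals, Pitman Res. Notes Math.
Ser. 283, Longman (1993), 75--128.

\end{thebibliography}

\end{document}
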